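\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuation of equivariant functionals]{Continuation of equivariant functionals (Bernstein's principle over Archimedean fields)}
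\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real reductive group and $H$ a real spherical subgroup. Let $\pi_s$ be a family of parabolically induced Casselman--Wallach representations of $G$ and $\chi_s$ a family of characters of $H$. We show that if a normalized continuous $(H,\chi_s)$-equivariant functional on $\pi_s$ exists and is unique for $s$ in an open set, then it extends to a meromorphic family of continuous functionals. On vertical strips the extension is a quotient of holomorphic functions of polynomial growth. The same holds for non-spherical $H$ when only finitely many double cosets are relevant. For arbitrary algebraic $H$ it is false.

For $p$-adic groups the corresponding statement is Bernstein's continuation principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a real reductive group, $P$ a parabolic subgroup with Levi factor $M$, and $\sigma$ a Casselman--Wallach representation of $M$. Let $H\subset G$ be a Nash subgroup, for instance an algebraic one, and $\chi$ a character of $H$ of moderate growth. Choose Nash homomorphisms $\alpha_1,\dots,\alpha_m:M\to\R_{>0}$ and $\beta_1,\dots,\beta_m:H\to\R_{>0}$, such as absolute values of algebraic characters. For $s\in\C^m$ put
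$$\pi_s:=\Ind_P^G(\sigma\otimes\alpha^s),\qquad \chi_s:=\chi\beta^s,$$
where $\alpha^s=\prod\alpha_j^{s_j}$ and $\beta^s=\prod\beta_j^{s_j}$. Restriction to a maximal compact subgroup realizes all the $\pi_s$ on one Fr\'echet space $V$.

By a \textbf{tube} we mean a set $\{s\in\C^m:|\re s|<R\}$. A \textbf{Bernstein system} is a system of equations on a continuous linear functional $\lambda:V\to\C$ of the form
$$\Xi(s):\qquad \lambda\in\Hom_H(\pi_s,\chi_s),\qquad \lambda(v_i(s))=c_i(s)\quad(i\in I).$$
Here $I$ is any set, and $v_i:\C^m\to V$ and $c_i:\C^m\to\C$ are entire and grow polynomially on every tube, in every semi-norm. The basic example is a single normalization $\lambda(v_0)=1$.

A subset of a tube $T$ is \textbf{thin in $T$} if it is covered by the zero sets of countably many non-zero holomorphic functions on $T$. A subset of $\C^m$ is \textbf{thin} if its intersection with every tube $T$ is thin in $T$. Non-empty open sets are not thin, and neither are subsets of $i\R^m$ of positive measure.

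A \textbf{tame family} of functionals is a linear map $v\mapsto(s\mapsto\lambda_s(v))$ from $V$ to the meromorphic functions on $\C^m$ with the following property. On every tube there is a holomorphic function $d\ne0$ of polynomial growth such that all the functions $d(s)\lambda_s(v)$ are holomorphic and
$$|d(s)\lambda_s(v)|\le(1+|s|)^Np(v)$$
for some $N$ and some continuous semi-norm $p$.

Recall that $H$ is real spherical if it has an open orbit on the flag manifold of minimal parabolic subgroups of $G$. Symmetric subgroups are real spherical, and so are the subgroups that define the Whittaker, Shalika, Bessel and Klyachko models. Our main results are as follows.

\begin{theorem}\label{Main}
Let $H$ be real spherical. Suppose that the set $\Omega$ of all $s$ for which $\Xi(s)$ has exactly one solution is not thin. Then $\C^m\setminus\Omega$ is thin. Moreover, there is a tame family $\lambda$ such that, for every $s_0\in\Omega$, the functions $s\mapsto\lambda_s(v)$ are holomorphic at $s_0$ and $\lambda_{s_0}$ is the solution of $\Xi(s_0)$.
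\end{theorem}

\begin{theorem}\label{Basis}
Let $H$ be real spherical. There are finitely many tame families $\lambda^1,\dots,\lambda^r$ whose values form a basis of $\Hom_H(\pi_s,\chi_s)$ for $s$ outside a thin set. For every $s\in\C^m$ we have $\dim\Hom_H(\pi_s,\chi_s)\ge r$.
\end{theorem}

Thus a lower bound for the multiplicity that holds on a subset of $i\R^m$ of positive measure holds for all complex $s$.

Sphericity can be weakened. Let $Q\subset P$ be a parabolic subgroup of $G$, and for $g\in G$ put $H_g:=H\cap g^{-1}Qg$. Call the double coset $QgH$ \textbf{relevant} if $d\chi$ vanishes on the nilpotent elements of the Lie algebra of $H_g$, and $\beta_j(h)=\alpha_j(ghg^{-1})$ for all $h\in H_g$ and all $j$.

\begin{theorem}\label{Relevant}
Suppose that $\sigma$ is a quotient of $\Ind_{Q\cap M}^M\tau$ with $\tau$ finite dimensional, and that only finitely many double cosets $QgH$ are relevant. Then Theorem \ref{Main} holds without the assumption that $H$ is real spherical. So does Theorem \ref{Basis}, provided that $\Hom_H(\pi_s,\chi_s)$ is finite dimensional on a set that is not thin.
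\end{theorem}

Some condition on $H$ is needed, even when all the multiplicities are at most one.

\begin{theorem}\label{Counter}
Let $\pi$ be the even Weil representation of $\mathrm{Mp}_{12}(\R)$. There are a solvable Nash subgroup $H$ and a family $\chi_s=\chi\beta^s$, $s\in\C$, as above, such that $\dim\Hom_H(\pi,\chi_s)$ is $1$ for $\re s\ge0$ and $0$ for $\re s<0$.
\end{theorem}

For $p$-adic groups, continuation from uniqueness is a theorem of Bernstein (see \cite{Ban}). It says that a polynomial system of linear equations on the dual of a space of countable dimension, uniquely solvable on an open set of parameters, has a rational solution. It requires nothing of $H$, and it is a standard way to continue local zeta integrals and periods.

Over $\R$ and $\C$ the space $V$ has uncountable dimension. Passing to the Harish-Chandra module loses continuity, and it may also destroy uniqueness, as it does for Whittaker functionals \cite{Kos}. Bernstein and Lapid \cite{BL} proved a continuation principle in locally convex spaces, under the hypothesis that the solutions lie locally in a holomorphic family of finite dimensional subspaces. Theorem \ref{Counter} shows that finiteness of the multiplicities does not imply this hypothesis.

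Archimedean continuation has been obtained instead for functionals given by explicit constructions. See \cite{vdB,CD,MOY} for symmetric subgroups, and \cite{KuS} for real spherical subgroups and minimal principal series. Generic distinction for symmetric spaces is studied in \cite{CC}. Closest to our setting is the work of Gourevitch, Sahi and Sayag \cite{GSS}, who use holonomicity \cite{Ber} to continue equivariant measures on orbits. As far as we know, there was no general Archimedean theorem deducing continuation from uniqueness. We do not locate the poles, and we do not claim that the thin exceptional sets are closed.

\subsection{Structure of the proof}$ $\\
We replace the countable dimension of $V$ by the condition that the solutions lie in the span of countably many holomorphic families of continuous functionals. These families need not be equivariant. We can therefore extend them across the boundary of an open set by orthogonal projection in a Hilbert space, which creates no poles. This gives the condition by induction on orbits. Equivariance is imposed only at the end, by Cramer's rule, as in \cite{Ban,BL}. We use neither holonomicity nor asymptotic expansions.

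\subsection{Structure of the paper}$ $\\
Conventions and quoted results are collected in \S\ref{Prel}. The abstract continuation principle is proved in \S\ref{SecCount}, and its hypothesis is verified for actions of Nash groups in \S\ref{SecGeom}. Theorems \ref{Main}--\ref{Relevant} are deduced in \S\ref{SecMain}. In \S\ref{SecPow} we apply them to complex powers of relative invariants, with no uniqueness assumption. Theorem \ref{Counter} is proved in \S\ref{SecCounter}.

\section{Preliminaries and notation}\label{Prel}

\subsection{Notation}
\begin{itemize}
\item Nash manifolds are affine. We use semi-algebraic choice, Nash stratifications and Nash tubular neighborhoods as in \cite{BCR}.
\item Every Nash group $L$ comes with a Nash homomorphism to some $\GL_n(\R)$ with finite kernel (see \cite{Sun}). Its Lie algebra $\fl\subset\mathfrak{gl}_n(\R)$ is algebraic. If $L$ acts on a manifold, $L_x$ is the stabilizer of $x$ and $\fl_x$ is its Lie algebra.
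\item An element of $\fl$ is \emph{rational} if it is diagonalizable with rational eigenvalues. Since maximal split tori are conjugate, the rational elements form countably many conjugacy classes. Differentials of Nash homomorphisms take nilpotent elements to nilpotent ones and rational elements to rational ones.
\item A finite dimensional representation of $L$ has \emph{moderate growth} if its matrix entries are bounded by a Nash function.
\item A real reductive group is either the group of real points of a connected reductive group over $\R$, or a connected semisimple Lie group with finite center. Complex groups are thus included. We fix a maximal compact subgroup $K\subset G$. Induction is smooth and unnormalized.
\item For a Fr\'echet space $V$ we write $V^*$ for the continuous dual. For a continuous semi-norm $p$, we write $V_p^*$ for the Banach space of functionals bounded by a multiple of $p$.
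\end{itemize}

\subsection{Schwartz spaces}$ $\\
For a Nash manifold $X$ let $\Sc(X)$ be the space of Schwartz \emph{densities}. For a finite dimensional space $E$ put $\cG(X,E):=(\Sc(X)\otimes E^*)^*$. This is the space of tempered $E$-valued generalized functions. We need the following facts from \cite{AG1,AG3} and \cite[Appendix B]{AG2}.
\begin{itemize}
\item[(S1)] $\Sc(X)$ is a nuclear Fr\'echet space, compactly supported densities are dense in it, and Nash differential operators act on it continuously.
\item[(S2)] If $W\subset X$ is open and semi-algebraic, extension by zero identifies $\Sc(W)$ with a closed subspace of $\Sc(X)$.
\item[(S3)] For a surjective Nash submersion $X'\to X$, push-forward is a continuous surjection $\Sc(X')\to\Sc(X)$.
\end{itemize}

\subsection{Representations}
\begin{itemize}
\item[(R1)] Every Casselman--Wallach representation is a quotient of a representation induced from a finite dimensional representation of a minimal parabolic subgroup \cite[Chapters 4 and 11]{Wal}.
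\item[(R2)] A real spherical subgroup has finitely many orbits on the flag manifold of minimal parabolic subgroups (see \cite{KS} and \cite[\S2]{KO}).
\item[(R3)] If $H$ is real spherical, then $\dim\Hom_H(\pi,\chi)<\infty$ for every Casselman--Wallach representation $\pi$ and every character $\chi$ \cite[Theorem A]{KO}.
\end{itemize}

\subsection{Moderate families}$ $\\
Let $T$ be a tube. A family $\phi_s:V'\to V$ of continuous linear maps of Fr\'echet spaces is \emph{moderate on $T$} if each $s\mapsto\phi_sv$ is holomorphic on $T$, and for every continuous semi-norm $p$ there are a continuous semi-norm $q$ and a number $N$ with
$$p(\phi_sv)\le(1+|s|)^Nq(v)\qquad(s\in T,\ v\in V').$$
Taking $V'$ or $V$ to be $\C$, we obtain moderate vectors and moderate functionals. Compositions of moderate families are moderate. A moderate functional is a holomorphic map into some $V_p^*$, by the Cauchy estimates. A family on $\C^m$ is \emph{moderate} if it is moderate on every tube.

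Let $\cR(T)$ be the ring of holomorphic functions of polynomial growth on $T$, and $\cK(T)$ its field of fractions. Let $\cK$ be the field of meromorphic functions on $\C^m$ that lie in $\cK(T)$ for every $T$.

\section{Countably generated families}\label{SecCount}

\begin{definition}
A family of subspaces $A_s\subset V^*$, $s\in\C^m$, is \textbf{countably generated} if for every tube $T$ there are functionals $\mu^1,\mu^2,\dots$, moderate on $T$, such that
$$A_s\subset\operatorname{span}\{\mu^1_s,\mu^2_s,\dots\}$$
for all $s\in T$ outside a set that is thin in $T$.
\end{definition}

The span is algebraic, and $\mu^j_s$ need not belong to $A_s$.

\begin{theorem}\label{Abstract}
Let $w_i:\C^m\to V$ be any collection of moderate vectors, and let $A_s\subset V^*$ be the annihilator of all the $w_i(s)$. Suppose that $(A_s)$ is countably generated, and that $\dim A_s<\infty$ on a set that is not thin. Then there are $u_1,\dots,u_r\in V$ and tame families $\lambda^1,\dots,\lambda^r$ with $\lambda^a(u_b)=\delta_{ab}$, whose values form a basis of $A_s$ outside a thin set. Moreover, $\dim A_s\ge r$ for all $s$.
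\end{theorem}

\begin{proof}
Choose a tube $T_0$ in which the set $\{s:\dim A_s<\infty\}$ is not thin, and let $T\supset T_0$ be any tube. By a \emph{solution on $T$} we mean a moderate functional $\nu$ with $\nu_s\in A_s$ for all $s\in T$.

Let $\mu^j$ be generators on $T$. For each $n$ consider the matrix $(\mu^j_s(w_i(s)))$ over $\cR(T)$, with columns indexed by $j\le n$. Let $k$ be its rank over $\cK(T)$ and $d_n$ a non-zero minor of size $k$. Cramer's rule gives $n-k$ vectors in $\cR(T)^n$ that are killed by the matrix, and whose values span its kernel at every $s$ with $d_n(s)\neq0$. Each such vector $(b_j)$ gives a solution $\sum b_j\mu^j$. Letting $n$ vary, we get a countable set $\mathcal B$ of solutions whose values span $A_s$ outside a set thin in $T$.

Let $\mathbf A_T$ be the $\cK(T)$-span of all solutions, inside the space of linear maps $V\to\cK(T)$. If solutions $\nu^1,\dots,\nu^k$ are independent over $\cK(T)$, then the vectors $(\nu^a(v))_a$, $v\in V$, span $\cK(T)^k$. Hence $\det(\nu^a(u_b))\ne0$ for some $u_1,\dots,u_k\in V$, and the $\nu^a_s$ are independent off the zero set of this determinant. If $\mathbf A_T$ were infinite dimensional, then $A_s$ would be infinite dimensional outside a set thin in $T$, contrary to the choice of $T_0$.

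So $\mathbf A_T$ has a finite basis $\nu^1,\dots,\nu^r$ consisting of solutions. Express the elements of $\mathcal B$ in this basis and discard the zeros of the countably many denominators. We see that $\nu^1_s,\dots,\nu^r_s$ is a basis of $A_s$ outside a set thin in $T$. In particular $r$ does not depend on $T$.

Choose $u_1,\dots,u_r$ so that evaluation at these vectors is an isomorphism $\mathbf A_{T_0}\to\cK(T_0)^r$. Restriction $\mathbf A_T\to\mathbf A_{T_0}$ is injective, so evaluation $\mathbf A_T\to\cK(T)^r$ is injective, and hence bijective. The bases dual to $u_1,\dots,u_r$ are therefore compatible as $T$ grows. They define the tame families $\lambda^a$.

Finally, let $s_0\in T$. Restrict the $\nu^a$ to a complex line through $s_0$, with coordinate $t$ vanishing at $s_0$, on which $\det(\nu^a(u_b))$ is not identically zero. We get holomorphic germs with values in some $V_p^*$. If $\sum c_a\nu^a$ vanishes at $t=0$ for constants $c_a$ with, say, $c_1\ne0$, replace $\nu^1$ by $t^{-1}\sum c_a\nu^a$. The new germ is holomorphic and annihilates the $w_i$, and the order of vanishing of the determinant drops by one. After finitely many steps the values at $t=0$ are $r$ independent elements of $A_{s_0}$.
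\end{proof}

\begin{corollary}\label{Principle}
Let $A_s$ be the annihilator of a collection of moderate vectors, and suppose that $(A_s)$ is countably generated. Let $v_i$ and $c_i$ be moderate. Then the assertion of Theorem \ref{Main} holds for the system $\lambda\in A_s$, $\lambda(v_i(s))=c_i(s)$.
\end{corollary}

\begin{proof}
Put $\widetilde V=V\oplus\C e$. Let $\widetilde A_s$ consist of the functionals on $\widetilde V$ that restrict to elements of $A_s$ and kill all the vectors $v_i(s)-c_i(s)e$. This family is countably generated. The system has exactly one solution if and only if $\widetilde A_s$ is a line that does not kill $e$. Theorem \ref{Abstract} therefore applies, with $r=1$ and $\lambda^1(e)\not\equiv0$. Thus the complement of $\Omega$ is thin. The family $\lambda:=\lambda^1/\lambda^1(e)$ is tame, since on each tube it equals $\nu/\nu(e)$ for a solution $\nu$.

Let $s_0\in\Omega$, and let $\gamma$ be a holomorphic arc with $\gamma(0)=s_0$ on which $\nu(e)$ is not identically zero. The leading Taylor coefficient of $\nu_{\gamma(t)}$ is a non-zero element of $\widetilde A_{s_0}$, so it does not kill $e$. Hence, as $t\to0$, $\lambda_{\gamma(t)}(v)$ tends to the value at $v$ of the unique solution at $s_0$.

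It remains to show that $\lambda(v)$ is holomorphic at $s_0$. Write its germ as $f/g$ with $f,g$ coprime. If $g(s_0)=0$, there is an arc through $s_0$, possibly constant, on which $g$ vanishes identically and $f$ does not. Add $t^Nb$ to this arc, with $N$ large and $b\in\C^m$ generic. On the new arc $g\,\nu(e)$ is not identically zero and $f/g$ has a pole. This contradicts the previous paragraph.
\end{proof}

The next lemma will be used to produce generators.

\begin{lemma}\label{Perm}
Let $A_s\subset V^*$ be a family of subspaces.
\begin{enumerate}
\item If $(A_s)$ is countably generated and $\phi_s:V'\to V$ is moderate, then $(\phi_s^*A_s)$ is countably generated.
\item Let $\phi:V'\to V$ be a continuous surjection of Fr\'echet spaces, with $V'$ nuclear. If $(\phi^*A_s)$ is countably generated, then so is $(A_s)$.
\item Let $V_0$ be a closed subspace of a nuclear Fr\'echet space $V$. Every functional on $V_0$ that is moderate on $T$ extends to a functional on $V$ that is moderate on $T$.
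\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For the other parts, recall that the topology of a nuclear space is defined by Hilbertian semi-norms.

(2) Let $\mu^j$ be generators of $(\phi^*A_s)$ on $T$. For each $n$ choose a Hilbertian semi-norm $p$ such that $\mu^1,\dots,\mu^n$ are polynomially bounded maps into the Hilbert space $(V')_p^*$. Let $\Pi_n$ be the orthogonal projection onto the closed subspace of functionals that kill $\ker\phi$. For $j\le n$ we have $\Pi_n\mu^j_s=\phi^*\nu^{n,j}_s$, and $\nu^{n,j}$ is moderate by the open mapping theorem. If $\phi^*\lambda=\sum_{j\le n}c_j\mu^j_s$, then applying $\Pi_n$ gives $\lambda=\sum c_j\nu_s^{n,j}$. So the $\nu^{n,j}$ are generators.

(3) The given family is polynomially bounded with respect to the restriction of a Hilbertian semi-norm $p$ on $V$. Compose it with the orthogonal projection of the Hilbert completion of $(V,p)$ onto the closure of $V_0$.
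\end{proof}

\section{Equivariant generalized functions}\label{SecGeom}

The data for this section are:
\begin{itemize}
\item a Nash action of a Nash group $L$ on a Nash manifold $X$;
\item a finite dimensional representation $(\rho,E)$ of $L$ of moderate growth;
\item Nash homomorphisms $\omega_1,\dots,\omega_m:L\to\R_{>0}$.
\end{itemize}
Put $\rho_s:=\rho\otimes\omega^s$ and
$$A_s:=\{u\in\cG(X,E): u(lx)=\rho_s(l)u(x)\text{ for all }l\in L\}.$$
Call the orbit of $x$ \emph{relevant} if all the $\omega_j$ are trivial on $L_x$, and there is no nilpotent $Y\in\fl_x$ with $d\rho(Y)$ invertible.

\begin{theorem}\label{Geom}
If only finitely many orbits are relevant, then $(A_s)$ is countably generated.
\end{theorem}

Call an open semi-algebraic set $W\subset X$ \emph{good} if the family $A_s|_W\subset\cG(W,E)$ is countably generated. Open semi-algebraic subsets of good sets are good. A union of two good sets is good, by (S3) and Lemma \ref{Perm}(2) applied to $W_1\sqcup W_2\to W_1\cup W_2$. Three lemmas are needed to show that $X$ is good.

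\begin{lemma}\label{Slice}
Let $\Sigma\subset X$ be a Nash submanifold that is transversal to the orbits at all of its points. Then every $u\in A_s$ has a restriction $u_\Sigma\in\cG(\Sigma,E)$, and $L\Sigma$ is good if and only if these restrictions form a countably generated family. In particular, if $W$ is good then so is $LW$.
\end{lemma}

\begin{proof}
The action map $a:L\times\Sigma\to X$ is a submersion with open semi-algebraic image $L\Sigma$. By (S3) and Lemma \ref{Perm}, $L\Sigma$ is good if and only if $(a^*A_s)$ is countably generated.

The generalized function $\rho_s(l)^{-1}a^*u$ is invariant under left translations on $L$. Hence
$$(a^*u)(l,x)=\rho_s(l)u_\Sigma(x),\qquad u_\Sigma=\int_L\varphi(l)\rho_s(l)^{-1}(a^*u)(l,\cdot),$$
where $\varphi$ is a compactly supported smooth density of mass $1$. Every Nash differential operator on $L$ is a combination of left invariant ones with Nash coefficients. So, on a tube, each Nash derivative of $\rho_s$ is bounded by a power of $1+|s|$ times a Nash function. Both formulas are therefore given by transposes of moderate families of maps of Schwartz spaces, and Lemma \ref{Perm}(1) applies in both directions. For the last assertion take $\Sigma=W$.
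\end{proof}

\begin{lemma}\label{Rational}
Let $J\subset L$ be a Nash subgroup with Lie algebra $\mathfrak j$, and let $\omega:J\to\R_{>0}$ be a non-trivial Nash homomorphism. There is an $\R$-diagonalizable $Y\in\mathfrak j$ such that $\tr(YY')=d\omega(Y')$ for all $Y'\in\mathfrak j$. Every such $Y$ is rational and satisfies $d\omega(Y)>0$.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the split part of the center of a Levi factor of $\mathfrak j$. Let $\mathfrak j^1$ be the sum of the anisotropic part of this center, the derived algebra of the Levi factor, and the Lie algebra of the unipotent radical. Then $\mathfrak j=\mathfrak a\oplus\mathfrak j^1$, and $\mathfrak j^1$ is killed by $d\omega$ and is orthogonal to $\mathfrak a$ for the trace form. This form is positive definite on $\mathfrak a$, so we can find $Y$ in $\mathfrak a$.

Any $Y$ as in the statement lies in the Lie algebra of a maximal split torus. There the trace form is positive definite, and both it and $d\omega$ are rational on the cocharacter lattice. Hence $Y$ is rational. As $J$ has finitely many components, $d\omega\neq0$. So $Y\ne0$ and $d\omega(Y)=\tr(Y^2)>0$.
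\end{proof}

Cases (b) and (c) of the next lemma use the transversal symbol calculation of Bruhat and Kolk--Varadarajan \cite{Bru,KV}.

\begin{lemma}\label{Step}
Let $Z\subset X$ be a closed $L$-stable semi-algebraic set with good complement. Let $Z'$ be a connected Nash submanifold of $X$ which is an open subset of $Z$. Assume one of the following.
\begin{itemize}
\item[(a)] $Z'$ lies in a single orbit.
\item[(b)] There is a Nash map $Y:Z'\to\fl$ such that every $Y(z)$ is a nilpotent element of $\fl_z$ with $d\rho(Y(z))$ invertible.
\item[(c)] There are an index $j_0$ and a Nash map $Y:Z'\to\fl$ such that every $Y(z)$ is a rational element of $\fl_z$ with $d\omega_{j_0}(Y(z))\ne0$.
\end{itemize}
Then $Z'$ is contained in a good $L$-stable open set.
\end{lemma}

\begin{proof}
(a) Let $x\in Z'$. Then $T_xZ'$ is the tangent space of the orbit $Lx$. Choose a Nash submanifold $\Sigma$ through $x$, complementary to $Z'$, so small that it is transversal to the orbits and $\Sigma\cap Z=\{x\}$. The set $L(\Sigma\setminus\{x\})$ lies in $X\setminus Z$, so it is good. By Lemma \ref{Slice}, the restrictions of the $u_\Sigma$ to $\Sigma\setminus\{x\}$ form a countably generated family.

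Extend its generators to $\Sigma$, using (S2) and Lemma \ref{Perm}(3). For $s$ outside a thin set, $u_\Sigma$ differs from a finite combination of the extensions by a generalized function supported at $x$. The generalized functions supported at $x$ form a space of countable dimension, independent of $s$. Add a basis of this space to the generators. By Lemma \ref{Slice}, the set $L\Sigma\supset Z'$ is good.

(b), (c) Choose an open semi-algebraic set $W$ with $W\cap Z=Z'$ that has a Nash retraction onto $Z'$, and use the retraction to extend $Y$ to $W$. Define a Nash vector field on $W$ and an operator on $\cG(W,E)$ by
$$\xi(x):=\frac{d}{dt}\Big|_{t=0}\exp(tY(x))x,\qquad D_su:=\xi u-d\rho_s(Y(x))u.$$
The operator $D_s$ is a combination, with Nash coefficients, of the infinitesimal equivariance conditions. Hence it kills $A_s|_W$.

Let $\cF_k\subset\cG(W,E)$ consist of the elements supported on $Z'$ of transversal order at most $k$, and put $\cF_{-1}=0$. Tempered generalized functions have finite order, so every element supported on $Z'$ lies in some $\cF_k$.

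The field $\xi$ vanishes on $Z'$. Since the orbits through $Z'$ are tangent to $Z'$, the linearization of $\xi$ induces on $N_z=T_zX/T_zZ'$ the action of $Y(z)$. In local coordinates $(z,y)$ with $Z'=\{y=0\}$ we thus have
$$\xi=\sum a_{ij}(z)y_j\partial_{y_i}+O(y^2)\partial_y+O(y)\partial_z,$$
where $(a_{ij}(z))$ is the matrix of $Y(z)$ on $N_z$. The two error terms lower the transversal order. Therefore $D_s$ preserves $\cF_k$ and acts on the top coefficients of $\sum_{|\gamma|\le k}f_\gamma(z)\partial^\gamma\delta(y)$ by a smooth matrix function of $z$. Its eigenvalues are
\begin{equation}\label{Eig}
-\sum_i(\gamma_i+1)a_i-b-\sum_js_j\,d\omega_j(Y(z)),\qquad|\gamma|=k,
\end{equation}
where the $a_i$ are the eigenvalues of $Y(z)$ on $N_z$, and $b$ runs over the eigenvalues of $d\rho(Y(z))$.

We claim that, after a modification of $D_s$ in case (b), there are polynomials $q_k(s,t)$ with
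\begin{equation}\label{Poly}
q_k(s,D_s)\cF_k=0,\qquad q_k(s,0)\not\equiv0.
\end{equation}
In case (c), the characteristic polynomials of $Y(z)$ on $N_z$ and on $E$, and the numbers $d\omega_j(Y(z))$, are continuous in $z$. They take only countably many values because $Y(z)$ is rational. So they are constant. The eigenvalues \eqref{Eig} are then non-constant affine functions of $s$, independent of $z$. The product of the characteristic polynomials in degrees $0,\dots,k$ satisfies \eqref{Poly}.

In case (b), replace $D_s$ by $-d\rho(Y(x))^{-1}D_s$, which still kills $A_s|_W$. Here $Y(z)$ is nilpotent on $N_z$ and all the $d\omega_j(Y(z))$ vanish. The new operator acts on the top coefficients by unipotent matrices, so a power of $t-1$ satisfies \eqref{Poly}.

Fix a tube. The set $W\setminus Z'$ is good; extend its generators to moderate families $\mu^j$ on $W$. For $s$ outside a thin set and $u\in A_s|_W$, there are a finite combination $\sum c_j\mu_s^j$ and a number $k$ such that $u-\sum c_j\mu^j_s\in\cF_k$. Since $D_su=0$, \eqref{Poly} gives
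$$q_k(s,0)\,u=\sum_jc_j\,q_k(s,D_s)\mu^j_s.$$
Discard the zeros of all the polynomials $q_k(s,0)$. The countably many moderate families $q_k(s,D_s)\mu^j_s$ are then generators of $A_s|_W$. Hence $W$ is good, and so is $LW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Geom}]
The space $X$ is covered by the finitely many relevant orbits and the following semi-algebraic sets $X_0,\dots,X_m$. The set $X_0$ consists of those $x$ for which $\fl_x$ contains a nilpotent $Y$ with $d\rho(Y)$ invertible. For $j\ge1$, the set $X_j$ consists of those $x$ for which $\omega_j$ is non-trivial on $L_x$. On $X_0$ choose such a nilpotent element $Y(x)$. On $X_j$ choose $Y(x)$ as in Lemma \ref{Rational} for $(L_x,\omega_j)$. All the defining conditions are semi-algebraic, so the choices can be made semi-algebraically.

Let $Z\neq\emptyset$ be a closed $L$-stable semi-algebraic set with good complement; for example, $Z=X$. Stratify $Z$ by finitely many connected Nash manifolds, compatibly with the above cover, so that the maps $Y$ are Nash on the strata. The strata of dimension $\dim Z$ are open in $Z$, and Lemma \ref{Step} applies to each of them. The union of $X\setminus Z$ and the resulting open sets is good and $L$-stable, and its complement has dimension less than $\dim Z$. Repeating this, we find that $X$ is good.
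\end{proof}

\section{Continuation of equivariant functionals}\label{SecMain}

We return to the notation of the introduction.

\begin{proposition}\label{Induced}
Suppose that $\sigma$ is a quotient of $\Ind_{Q\cap M}^M\tau$ with $(\tau,E_\tau)$ finite dimensional, and that only finitely many double cosets $QgH$ are relevant. Then the family $\Hom_H(\pi_s,\chi_s)$ is countably generated.
\end{proposition}

\begin{proof}
Regard $\tau_s:=\tau\otimes\alpha^s$ as a representation of $Q$. Like every finite dimensional representation of a parabolic subgroup, it has moderate growth and takes nilpotent elements to nilpotent operators. Induction in stages gives a surjection $\Ind_Q^G\tau_s\to\pi_s$. Since $\alpha^s$ is trivial on $K\cap P$, this map is independent of $s$ in the realizations on $K$. By Lemma \ref{Perm}(2), we may assume that $\pi_s=\Ind_Q^G\tau_s$.

Identify functions and densities on $G$ by a Haar measure. Let $dq$ be a right Haar measure on $Q$, with $d(q'q)=\Delta(q')dq$. Define
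$$\pr_s:\Sc(G)\otimes E_\tau\to V,\qquad(\pr_sf)(g)=\int_Q\tau_s(q)^{-1}f(qg)\,dq.$$
Since $Q\backslash G$ is compact, there is $\varphi\in C_c^\infty(G)$ with $\int_Q\varphi(qg)dq=1$ for all $g$. For $v\in V$ let $v_s$ be the corresponding element of $\Ind_Q^G\tau_s$, and put $j_sv:=\varphi v_s$. The family $j_s$ is moderate, and $\pr_s\circ j_s$ is the identity.

Let $L=Q\times H$ act on $X=G$ by $(q,h)g=qgh^{-1}$. For $\lambda\in\Hom_H(\pi_s,\chi_s)$, the element $u=\lambda\circ\pr_s$ of $\cG(G,E_\tau^*)$ satisfies
$$u(qgh^{-1})=\Delta(q)\chi_s(h)\tau_s^\vee(q)u(g).$$
So $u$ belongs to the space $A_s$ of \S\ref{SecGeom}, for
$$\rho(q,h)=\Delta(q)\chi(h)\tau^\vee(q),\qquad\omega_j(q,h)=\alpha_j(q)^{-1}\beta_j(h).$$
The stabilizer of $g$ is $\{(ghg^{-1},h):h\in H_g\}$. For a nilpotent element $Y$ of its Lie algebra, $d\rho(Y)-d\chi(Y)$ is nilpotent. Hence the two notions of relevance agree, and $(A_s)$ is countably generated by Theorem \ref{Geom}. Since $\lambda=j_s^*u$, Lemma \ref{Perm}(1) completes the proof.
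\end{proof}

\begin{proof}[Proof of Theorems \ref{Main}, \ref{Basis} and \ref{Relevant}]
The space $\Hom_H(\pi_s,\chi_s)$ is the annihilator of the moderate vectors $\pi_s(h)v-\chi_s(h)v$, where $h\in H$ and $v\in V$. So Theorem \ref{Relevant} follows from Proposition \ref{Induced}, Corollary \ref{Principle} and Theorem \ref{Abstract}. If $H$ is real spherical, take $Q$ to be a minimal parabolic subgroup. By (R1)--(R3), all the hypotheses of Theorem \ref{Relevant} hold. This gives Theorems \ref{Main} and \ref{Basis}.
\end{proof}

\section{Continuation of complex powers}\label{SecPow}

Let $F_1,\dots,F_m$ be non-negative smooth functions on $G$ such that
$$F_j(pgh)=\alpha_j(p)^{-1}F_j(g)\beta_j(h)^{-1}\qquad(p\in P,\ h\in H).$$
Put $F=\prod F_j$, $F^s=\prod F_j^{s_j}$ and $U=\{F>0\}$. Let $V_U\subset V$ be the closure of the space of vectors supported in $U$, with the action of $H$ given by $\pi_0$. The restrictions of the $F_j$ to $K$ are functions on $P\backslash G$, and act on $V$ by multiplication. Fix a smooth function $\theta$ on $\R$ that equals $0$ near $0$ and $1$ on $[1,\infty)$. Put $\theta_\eps=\prod\theta(F_j|_K/\eps)$.

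\begin{theorem}\label{Powers}
Let $H$ be real spherical and let $\ell\in\Hom_H(V_U,\chi)$. When all the $\re s_j$ are large, the limit
$$Z_s(v):=\lim_{\eps\to0}\ell(\theta_\eps F^sv)$$
exists and defines an element of $\Hom_H(\pi_s,\chi_s)$. It extends to a tame family on $\C^m$.
\end{theorem}

For functionals given by integration over an open double coset, continuation results of this type are proved in \cite{GSS}. Here $\ell$ is arbitrary, and we also obtain bounds on tubes.

\begin{proof}
Extend $\ell$ continuously to $V$. There are a number $k$ and a continuous semi-norm $p$ with $|\ell(fv)|\le\|f\|_{C^k}\,p(v)$ for all $f\in C^\infty(P\backslash G)$. Let $\mathcal D=\{s:\re s_j>k+1\text{ for all }j\}$. For $s\in\mathcal D$ we have $\theta_\eps F^s\to F^s$ in $C^k$, because $(1-\theta(t/\eps))t^{s_j}\to0$ in $C^k([0,\infty))$. So $Z_s$ exists, is holomorphic on $\mathcal D$, and grows polynomially when $\re s$ is bounded.

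For $h\in H$ we have
$$\theta_\eps F^s\pi_s(h)v=\beta^s(h)\,\pi_0(h)(\theta'_\eps F^sv),$$
where $\theta'_\eps=\prod\theta(a_jF_j|_K/\eps)$ for certain positive smooth functions $a_j$ depending on $h$. Again $\theta_\eps'F^s\to F^s$ in $C^k$. Hence $Z_s\in\Hom_H(\pi_s,\chi_s)$.

Take $\lambda^a$ and $u_a$ from Theorem \ref{Abstract}, and put $c_a(s)=Z_s(u_a)$. On $\mathcal D$ we have $Z=\sum c_a\lambda^a$. With $\mathbf 1=(1,\dots,1)$,
$$c_b(s+\mathbf 1)=Z_s(Fu_b)=\sum_a\lambda^a_s(Fu_b)\,c_a(s).$$
Let $C$ be the $\cK$-span of the $c_a$ in the field of meromorphic functions on $\mathcal D$. The last formula shows that translation by $\mathbf 1$ maps $C$ to itself. This map is injective, and it is semilinear with respect to an automorphism of $\cK$. Since $\dim_{\cK}C<\infty$, it is surjective. Thus
$$c_a(s)=\sum_bB_{ab}(s)\,c_b(s+\mathbf 1)\qquad\text{with }B_{ab}\in\cK.$$
Every tube is moved into $\mathcal D$ by a multiple of $\mathbf 1$. Iterating the identity therefore extends each $c_a$ to an element of $\cK$, and $\sum c_a\lambda^a$ is tame.
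\end{proof}

\section{Failure for general subgroups}\label{SecCounter}

\begin{proof}[Proof of Theorem \ref{Counter}]
Realize $\pi$ on the even Schwartz functions on $\R^6$, with coordinates $(x,t,z,y_1,y_2,y_3)$. The identity component of the Siegel parabolic subgroup of $\mathrm{Mp}_{12}(\R)$ acts on tempered distributions by linear substitutions of positive determinant, multiplied by a power of the determinant, and by multiplication by $e^{iq}$ for real quadratic forms $q$. Its Lie algebra contains
$$D_1=y_1\partial_x+ixy_2,\qquad D_2=y_1\partial_t-izy_3,\qquad D_3=i(ty_3-zy_2),\qquad iy_jy_k,\qquad iz^2.$$
The only non-zero bracket among these is $[D_2,D_3]=iy_1y_3$. They span the Lie algebra of a unipotent subgroup $N$. The substitutions
$$g_{a,b}(x,t,z,y_1,y_2,y_3)=(x,bt,z,ay_1,ay_2,ab^{-1}y_3),\qquad a>0,\ b\in\R^\times,$$
form a group $S$ that rescales each of these operators and fixes $iz^2$. Put $H=SN$. The conditions
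$$D_1u=D_2u=D_3u=0,\qquad y_jy_ku=0,\qquad z^2u=u,\qquad u\circ g_{a,b}=a^{-4}|b|^{s+1}u$$
on an even tempered distribution $u$ say that $u\in\Hom_H(\pi,\chi\beta^s)$, for a character $\chi$ of moderate growth and a Nash homomorphism $\beta$.

The equations $y_jy_ku=0$ and the homogeneity in $a$ give $u=\sum_ju_j(x,t,z)\,\partial_{y_j}\delta(y)$. The equation $z^2u=u$ shows that $u$ is a sum of two terms, with factors $\delta(z-1)$ and $\delta(z+1)$. Each term satisfies the displayed conditions, and evenness means that the first term determines the second. We may thus set $z=1$ and regard the $u_j$ as distributions in $(x,t)$.

Since $y_ju=-u_j\delta(y)$, the equations $D_ju=0$ become
$$u_3=-i\partial_tu_1,\qquad u_2=tu_3,\qquad\partial_xu_1+x\,t\partial_tu_1=0.$$
The homogeneity in $b$ reduces to $u_1(x,bt)=|b|^su_1(x,t)$. Hence $(\partial_x+sx)u_1=0$, that is,
$$u_1=e^{-sx^2/2}\,h(t),$$
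where $h$ is an even homogeneous distribution of degree $s$ on $\R$. For every $s$ such $h$ form a one dimensional space. If $h\ne0$, then $u_1$ is tempered exactly when $\re s\ge0$.
\end{proof}

In this example, choose a vector $v_0$ on which the functional at $s=1$ does not vanish. The Bernstein system with normalization $\lambda(v_0)=1$ has a unique solution for all $s$ near $1$, and no solution for $\re s<0$. So both Theorem \ref{Main} and Theorem \ref{Basis} fail for this $H$.

\end{document}
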